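\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\avg}{avg}

\title{Random concave functions on an equilateral lattice with periodic Hessians: sharp tails and extreme slopes}
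\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the deviation from its quadratic profile of a uniformly random concave function on the equilateral lattice whose Hessian is $n$-periodic with average $-s$. It is known that $\p[\|X\|_\infty>\eps n^2]\to0$. For every $s\in(0,\infty)^3$ we find the exact exponential rate of this decay, from fixed $\eps$ down to $\eps\gg1/n$. For $1/n\ll\eps\ll1$ the probability is $\exp(-(1+o(1))\eps^2n^2/2\gamma_s)$. We also find the extreme slopes of $X$, which are the largest displacements in the associated honeycomb: after division by $\log n$, the set of all gradients of $X$ converges to a deterministic ellipse. Both $\gamma_s$ and the ellipse are given by formulas in the Hessian of the surface tension. The longest edge of the honeycomb has order $\sqrt{\log n}$.
\end{abstract}

\tableofcontents

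\section{Introduction}

\subsection{Hives and honeycombs}

A hive is a function on a piece of the equilateral lattice whose piecewise linear extension is concave. By a theorem of Knutson and Tao \cite{KT}, Littlewood--Richardson coefficients count the integer hives on a triangle with given boundary values. The gradients of a hive on the unit triangles are the vertices of a hexagonal network, its honeycomb. For random real hives on a triangle, see \cite{NS} on large deviations and \cite{NST} on concentration.

Narayanan \cite{N1} introduced the periodic version of the model. After a quadratic is removed, the concave functions whose Hessian is $n$-periodic with average $-s$ form a polytope $P_n(s)$, of $\ell_\infty$ diameter of order $n^2$. Let $X$ be uniform on $P_n(s)$, and put
\[
p_n(s,\eps)=\p\big[\|X\|_\infty>\eps n^2\big].
\]
The main theorem of \cite{N1} is that $p_n(s,\eps)\to0$ for fixed $\eps>0$, if $s_0=s_1\le s_2$ or if the gradient of the limiting volume satisfies a cone condition. Under a similar condition, \cite{N2} gives $\|X\|_\infty\le n^{7/4+o(1)}$. Recently Narayanan and Vu \cite{NV} proved that the surface tension is strictly convex. They deduced that $\|X\|_\infty=o(n^2)$ and $\|\nabla X\|_\infty=o(n)$ in probability for all $s$.

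\subsection{Overview}\label{ssec:overview}

We determine $\log p_n(s,\eps)$ and $\|\nabla X\|_\infty$ to leading order, for every $s\in(0,\infty)^3$. The surface tension
\[
\sigma(s)=-\lim_{n\to\infty}n^{-2}\log|P_n(s)|
\]
is finite and convex, and $\sigma(\la s)=\sigma(s)-\log\la$; see \cite[Section 2.1]{N1} and \cite{NS}. We will see in Theorem~\ref{thm:laplace} that it has a positive definite Hessian $A$ at $s$. For $k\in\R^2$ set
\[
d(k)=\big(k_1(k_1+k_2),\,-k_1k_2,\,k_2(k_1+k_2)\big),\qquad \mathfrak a(k)=A\,d(k)\cdot d(k),
\]
\begin{equation}\label{eq:constants}
\gamma_s=\sum_{j\in\Z^2\setminus\{0\}}\frac1{\mathfrak a(2\pi j)},\qquad
\Gamma_s=\frac1{4\pi^2}\int_{|k|=1}\frac{kk^{\mathsf T}}{\mathfrak a(k)}\,dk .
\end{equation}
Our first main result, Theorem~\ref{thm:main}, states that
\[
\log p_n(s,\eps_n)=-(1+o(1))\frac{\eps_n^2n^2}{2\gamma_s}\qquad\text{whenever }\eps_n\to0\text{ and }n\eps_n\to\infty .
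\]
It also gives the rate for fixed $\eps$, and the bound $p_n(s,\eps)\le Ce^{-c\eps^2n^2}$ for all $\eps$. Our second main result, Theorem~\ref{thm:slopes}, states that
\[
\Big\{\frac{\nabla X(y)}{\log n}:y\in V(\T_n)\Big\}\longrightarrow\{p\in\R^2:\Gamma_s^{-1}p\cdot p\le4\}
\]
in Hausdorff distance, in probability. Thus the bound $o(n)$ on the slopes is replaced by an exact multiple of $\log n$. For second differences we obtain the order $\sqrt{\log n}$ (Theorem~\ref{thm:edge}), but not the constant.

The main results follow from Gaussian asymptotics for the exponential moments of linear statistics. In Section~\ref{sec:fibres} we prove a Hardy inequality on the polytopes obtained by freezing $X$ outside a box. In Section~\ref{sec:upper} we apply it to the Brenier map, which gives the exponential moments up to a constant in the exponent. In Section~\ref{sec:sharp} we find this constant. An upper bound comes from averaging the Brenier map into a stationary vector field. The matching lower bound comes from cutting that field into local pieces and using them as a change of variables.

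Several ideas are taken from earlier work. Narayanan and Vu \cite{NV} combine the Brenier map with local modifications that saturate one rhombus inequality; Lemmas~\ref{lem:crease} and~\ref{lem:surgery} are quantitative counterparts of their modifications. The deficit \eqref{eq:deficit} and its use with trace and Cheeger inequalities follow \cite{FMP} and \cite{CE}. Shifts that slow down near hard constraints appear in \cite{Ri,MP}. For gradient fields with uniformly convex potentials, homogenization is used in \cite{NaS,AW}, and the maximum is found in \cite{BDG,BW}. Those arguments need ellipticity, which is absent here. As in \cite{BW}, we use Kistler's form \cite{Ki} of the second moment method. The case of fixed $\eps$ is a periodic analogue of \cite{NS}, and uses an averaging argument from \cite{N2}.

\subsection{Preliminaries}

We identify the lattice with $\Z^2$, so that the neighbours of $0$ are $\pm b_0,\pm b_1,\pm b_2$, where $b_0=(0,1)$, $b_1=(-1,-1)$ and $b_2=(1,0)$. Let $V(\T_n)=(\Z/n\Z)^2$, and $\nabla x(y)=(x(y+b_2)-x(y),\,x(y+b_0)-x(y))$.

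\begin{defn}
The rhombus $e=(y,r)$ with base $y$ and type $r\in\Z/3\Z$ has the four vertices that appear in
\[
D_ex=x(y+b_{r+1})+x(y+b_{r+2})-x(y)-x(y-b_r).
\]
For a function $h$ of the rhombi, $P_n(h)$ is the set of $x:V(\T_n)\to\R$ with $\sum_yx(y)=0$ and $Dx\le h$. A vector in $\R^3$ is viewed as a function of the type. The \emph{slack} of $e$ is $a_e=s_e-D_ex$.
\end{defn}

Up to a constant factor, the slacks are the edge lengths of the honeycomb. We often regard a point of $P_n(h)$ as a function modulo constants, and a function of the rhombi as an $\R^3$-valued function of the base. The norms $\|\cdot\|_p$ and the pairing $\ip\cdot\cdot$ refer to counting measure. Distances between vertices are in the sup norm. We write $B_R(y)$ for the box of radius $R$ around $y$, and $H_R(y)$ for the set of rhombi with base in it. A rhombus \emph{touches} a set if it has a vertex there.

We use the following elementary facts.
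\begin{itemize}
\item[(F1)] Each entry of $\nabla\nabla x$ in a box $B$ is a signed sum of at most two $D_ex$ with $e\subset B$. So if $B$ has radius $\ell$, then $x$ differs on $B$ from an affine function by at most $C\min(\ell\sum_{e\subset B}|D_ex|,\ \ell^2\max_{e\subset B}|D_ex|)$.
\item[(F2)] For $\xi\in\R^3$ there is a quadratic form $q_\xi$ with $Dq_\xi=\xi$.
\item[(F3)] $\sum_yD_{(y,r)}x=0$ if $x$ is periodic or finitely supported. Hence $\E a_e=s_e$.
\item[(F4)] If $x$ is $n$-periodic and $Dx\le C$, its second differences along lattice lines are bounded above. Hence $\|\nabla x\|_\infty\le C\min(n,\,1+\|x\|_\infty^{1/2})$.
\end{itemize}

\noindent\underline{Note on constants:} $s$ is fixed and $n$ is large. Positive constants $c,C$ may depend on $s$ and may change from line to line. We fix a smooth $\theta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsubsection{Convex geometry}

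By Pr\'ekopa's theorem \cite{Pr}, marginals of log-concave functions are log-concave. We write $\E_K$ and $\p_K$ for the uniform law on a convex body $K$. We write $\partial_j$ for the derivative in the variable $x(j)$, $\partial u$ for the gradient of a function, $\partial v=(\partial_jv_i)_{i,j}$ for the Jacobian of a vector field, and $\|\partial v\|$ for its Hilbert--Schmidt norm.

\begin{thm}[Cheeger inequality, \cite{LS}]\label{thm:cheeger}
If $u\in W^{1,1}(K)$ has median $u_*$, then $\E_K|u-u_*|\le\diam(K)\,\E_K|\partial u|$.
\end{thm}

\begin{thm}[Brenier \cite{Br}, Caffarelli \cite{Ca}]\label{thm:brenier}
Let two convex bodies in a Euclidean space carry Lipschitz probability densities that are bounded away from zero. There is a convex function, $C^2$ in the interior of the first body, whose gradient pushes the first density forward to the second.
\end{thm}

For a box $B$, the \emph{$B$-fibre} through $x$ is the polytope $(x+\R^B)\cap\{a\ge0\}$. Given its $B$-fibre, $X$ is uniform on it. If no rhombus touches two boxes of a family, the values in these boxes are conditionally independent given the values outside.

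Let $K$ be $P_n(s)$ or a fibre. We discard the null set of fibres that are degenerate or in which two constraints coincide. Let $\nu_e^K$ be surface measure on $K\cap\{a_e=0\}$ divided by $|K|\,|\partial a_e|$, and let $w_e^K$ be its mass. The superscript is dropped for $K=P_n(s)$. The divergence theorem reads
\begin{equation}\label{eq:div}
\E_K\dv v=\sum_e\int D_ev\,d\nu_e^K .
\end{equation}
If $e$ touches $B$, then $\nu_e$ is the average of $\nu_e^K$ over $B$-fibres. The function $h\mapsto\log|P_n(s+h)|$ is concave, with gradient $(w_e)$ at $0$. So for every function $h$ of the rhombi,
\begin{equation}\label{eq:tangent}
|P_n(s+h)|\le|P_n(s)|\exp\Big(\sum_ew_eh_e\Big).
\end{equation}

Finally let $\rho(t)=\sqrt{1+t^2}-1$. This function is convex, and
\begin{equation}\label{eq:rho}
\rho(t)\le|t|,\quad \rho'(t)^2\le2\rho(t),\quad \rho(\la t)\le\la^2\rho(t)\ \ (\la\ge1),\quad tb\le\rho(t)+b^2\ \ (|b|\le1).
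\end{equation}

\section{Facets and fibres of $P_n(s)$}\label{sec:fibres}

\subsection{Areas of facets and bounds on the slacks}

\begin{lem}\label{lem:crease}
For every $L\ge1$ there are $m_0,\eta_0>0$ with the following property. Call $x$ \emph{flat at $y$} if its slacks on $H_{m_0}(y)$ are within $\eta_0$ of some $s'\in[1/L,L]^3$. If $K$ is $P_n(s)$, or a $B$-fibre with $B\supset B_{m_0}(y)$, then $w_e^K\ge\p_K[\text{flat at }y]/2L$ for all $e\ni y$.
\end{lem}

\begin{proof}
By the symmetries of the lattice, we may assume that the short diagonal of $e$ joins $(0,0)$ to $(0,1)$. Put
\begin{equation}\label{eq:crease}
u(i_1,i_2)=(i_1)_+\Big(1-\frac{(i_1-1)^2+(i_2-1)^2}{\ell^2}\Big)_+^3 .
\end{equation}
Then $D_eu=1$. The other rhombi $e'$ with short diagonal on the line $i_1=0$ have the same type as $e$, and $0\le D_{e'}u\le1-\ell^{-2}$. Every remaining rhombus lies on one side of that line, so $|D_{e'}u|\le C/\ell$. Take $\ell=CL^2$, $m_0=10\ell$ and $\eta_0=1/(4L\ell^2)$. If $x\in K$ is flat at $y$, then $x+a_e(x)u$ lies in $K\cap\{a_e=0\}$. So the flat points lie in the cylinder $\{x'-tu:x'\in K,\ a_e(x')=0,\ 0\le t\le2L\}$, whose volume is $2Lw_e^K|K|$.
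\end{proof}

Let $Y_e=a_e-\log a_e$. This is a convex function of $a_e$, and $Y_e\ge\max(a_e/2,-\log a_e)$.

\begin{lem}\label{lem:slacks}
The following hold, uniformly for $s$ in a compact subset of $(0,\infty)^3$.
\begin{itemize}
\item[(a)] $c\le w_e\le C$.
\item[(b)] $\E\prod_eF_e(a_e)\le\prod_e\int_0^\infty F_e(Ct)e^{-t}dt$ for nonnegative nondecreasing functions $F_e$.
\item[(c)] For every set $H$ of rhombi, $\E\exp(c\sum_{e\in H}Y_e)\le C^{|H|}$. In particular $\p[a\le t\text{ on }H]\le(Ct^c)^{|H|}$.
\item[(d)] If $e\in H$, $|H|\ge C$ and $t\le1$, then $\nu_e[a\le t\text{ on }H]\le(Ct^c)^{|H|}$.
\end{itemize}
\end{lem}

\begin{proof}
Taking $v(x)=x$ in \eqref{eq:div} gives $\sum_ew_es_e=n^2-1$, so $w_e\le1/s_e$. Choose $L$ with $s\in[1/L,L]^3$. The slacks are nonnegative and log-concave with mean $s$, so their second moments are bounded. Any weak limit of the laws of $(a_e)_{e\in H_{m_0}(0)}$ is therefore log-concave with mean $s$. Its support is closed and convex, so it contains $s$. Thus $\p[\text{flat at }0]\ge c$, and the same argument applies when the parameter converges to $s$ along the sequence. Lemma~\ref{lem:crease} now gives (a).

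By \eqref{eq:tangent}, $\p[a_e\ge t_e\text{ for all }e]\le\exp(-c\sum t_e)$ for all $t_e\ge0$. Integrating over the level sets of the $F_e$ gives (b).

Suppose that the bases of the rhombi in $H$ are at mutual distance at least $6$, and let $I$ be the set of these bases. Use coordinates in which $x$ vanishes at a vertex outside $I$. We have $P_n(s)+[0,1]^I\subset P_n(s+h)$, where $h$ is the indicator of the rhombi touching $I$. By \eqref{eq:tangent}, the projection of $P_n(s)$ along $\R^I$ has volume at most $C^{|H|}|P_n(s)|$. For $e=(y,r)\in H$, the difference $a_e-x(y)$ does not depend on $x|_I$. So the joint density of $(a_e)_{e\in H}$, defined by the volumes of sections, is at most $C^{|H|}$ on all of $[0,\infty)^H$. This gives $\E\prod_H\max(1,a_e^{-1/2})\le C^{|H|}$ and $\nu_e[a\le t\text{ on }H]\le C^{|H|}t^{|H|-1}$.

An arbitrary $H$ is a union of boundedly many such separated sets, so (c) follows from (b) and H\"older's inequality. It also has a separated subset of size at least $c|H|$ containing $e$, which gives (d).
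\end{proof}

Call $H$ \emph{heavy} if $\sum_{e\in H}Y_e>L_0|H|$. By (c) we can fix $L_0$ so that
\begin{equation}\label{eq:heavy}
\p[H\text{ is heavy}]\le e^{-|H|}.
\end{equation}
A disjoint union of heavy sets is heavy.

\subsection{Good fibres}\label{ssec:good}

Call a vertex $y$ \emph{$\ell$-regular} if no $H_\ell(y')$ with $|y'-y|\le2\ell^{10}$ is heavy. Let $\kappa_\ell$ be an even probability kernel on $B_{\ell-1}(0)$ with $\kappa_\ell\le C\ell^{-2}$ and $|\nabla\kappa_\ell|\le C\ell^{-3}$. By Jensen's inequality there is $L$, depending only on $L_0$, such that $\kappa_\ell*a(y)\in[1/L,L]^3$ whenever $H_\ell(y)$ is not heavy. From now on, $m_0$, $\eta_0$ and flatness refer to this $L$.

\begin{lem}\label{lem:surgery}
Let $\ell\ge C$, and let $U$ be a set of $\ell$-regular vertices for $x$. There is $x'$ with nonnegative slacks, equal to $x$ at distance at least $\ell^{10}$ from $U$, that is flat at every $y\in U$ with $\eta_0/2$ in place of $\eta_0$.
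\end{lem}

\begin{proof}
Let $\bar x=\kappa_\ell*x$. Within distance $\frac32\ell^{10}$ of $U$ we have $e^{-C\ell^2}\le a(x)\le C\ell^2$, and hence $|\bar x-x|\le C\ell^4$ by (F1). There the slacks $a(\bar x)=\kappa_\ell*a(x)$ lie in $[1/L,L]$, and $|\nabla a(\bar x)|\le C/\ell$. Put
\[
\chi(i)=\big(e^{-\operatorname{dist}(i,U)/\ell^5}-e^{-\ell^5}\big)_+,\qquad x'=x+\chi(\bar x-x).
\]
On a rhombus $e$ that touches the support of $\chi$, the oscillation of $\chi$ is at most $C\ell^{-5}(\chi+e^{-\ell^5})$, with $\chi$ evaluated at the base. So
\[
a_e(x')=(1-\chi)a_e(x)+\chi a_e(\bar x)+O\big(\ell^{-1}(\chi+e^{-\ell^5})\big).
\]
Half of $\chi a_e(\bar x)$ absorbs the error $O(\chi/\ell)$. What remains is at least $e^{-C\ell^2}-Ce^{-\ell^5}>0$. Within distance $m_0$ of $U$ we have $1-\chi\le C\ell^{-5}$, so $a(x')=a(\bar x)+O(1/\ell)$ there.
\end{proof}

Fix a large constant $\ell_0$, and then a large constant $R_0$.

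\begin{defn}
For $R_0\le R\le n/100$, let $\GG_R(y)$ be the event that
\begin{itemize}
\item[(i)] $H_{R+2}(y)$ is not heavy;
\item[(ii)] every vertex of $B_{R/2}(y)$ is $\lfloor R^{1/20}\rfloor$-regular;
\item[(iii)] a circuit of $\ell_0$-regular vertices in $B_{R/2}(y)$ surrounds $B_2(y)$.
\end{itemize}
A $B_R(y)$-fibre $K$ is \emph{good} if $\p_K[\GG_R(y)]\ge1/2$.
\end{defn}

\begin{defn}
Events $\mathcal B_R(y)$ are \emph{sparse} if $\p[\bigcap_{y\in I}\mathcal B_R(y)]\le(Ce^{-R^c})^{|I|}$ for every $10R$-separated set $I$. A random field $W\ge0$ is \emph{tame} if $W_y\le C+C\sum_RR^C1_{\mathcal B_R(y)}$ for some sparse events, the sum being over powers of $2$.
\end{defn}

\begin{lem}\label{lem:sparse}
The events that the $B_R(y)$-fibre is not good are sparse.
\end{lem}

\begin{proof}
We claim that if $\GG_R(y)$ fails, then some $H\in\mathcal H$ is heavy, where $\mathcal H$ is a fixed family of subsets of $H_{R+2}(y)$ with $\sum_{H\in\mathcal H}e^{-|H|}\le Ce^{-R^c}$. This is clear for (i) and (ii). If (iii) fails, then by planar duality on the triangular lattice a path of $\ell_0$-irregular vertices joins $B_3(y)$ to the boundary of $B_{R/2}(y)$. Let $y_1$ be its first vertex, and let $y_{j+1}$ be the vertex that follows its last visit to $B_{5\ell_0^{10}}(y_j)$. This produces $k=\lfloor cR/\ell_0^{10}\rfloor$ vertices whose heavy witnesses $H_{\ell_0}(y_j')$ are disjoint. Their union is heavy, has size at least $k\ell_0^2$, and is one of at most $(C\ell_0^{40})^k$ sets. The claim follows because $\ell_0$ is large.

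By \eqref{eq:heavy} for disjoint unions, the complements of the $\GG_R(y)$ are sparse. If the fibres at all $y\in I$ are not good, then by conditional independence all the $\GG_R(y)$ fail with conditional probability at least $2^{-|I|}$.
\end{proof}

\begin{lem}\label{lem:tame}
If $W$ is tame, then $\p[W_y>t]\le Ce^{-t^c}$, and $\p[\sum_{B_\ell(y)}W>C\ell^2]\le Ce^{-\ell^c}$ for $\ell\le n/10$.
\end{lem}

\begin{proof}
The first bound is a union bound. For the second, fix a small $\beta>0$. A union bound excludes all events with $R>\ell^\beta$. For $R\le\ell^\beta$, split the box into $100R^2$ separated classes of at most $N=C\ell^2/R^2$ points, and put $p=Ce^{-R^c}$. The probability that $j$ events occur in one class is at most $(eNp/j)^j$, which is at most $2^{-\sqrt\ell}$ for $j=\lceil6Np+\sqrt\ell\,\rceil$. Outside these events the sum is at most $C\ell^2+C\ell^{1/2+C\beta}$.
\end{proof}

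\subsection{A Hardy inequality on good fibres}\label{ssec:hardy}

\begin{lem}\label{lem:hardy}
Let $K$ be a good $B$-fibre, where $B=B_R(y)$, and let $e_0$ have base $y$. For every $v\in H^1(K;\R^B)$,
\[
\E_K\,\rho(D_{e_0}v)\le R^C\Big(\E_K\,\rho(\|\partial v\|)+\sum_{e\subset B}\int|D_ev|\,d\nu_e^K\Big).
\]
\end{lem}

\begin{proof}
Call $e$ \emph{central} if it touches $B_{R/2}(y)$. Put $\bar v=\E_Kv$ and $\mathcal N=\E_K\|\partial v\|+\sum_{e\subset B}\int|D_ev|\,d\nu_e^K$.

\emph{Step 1: a trace inequality.} By (F3), the sum of the slacks over $H_{R+2}(y)$ is constant on $K$. By (i) it is at most $CR^2$, so $\diam K\le CR^4$. By (ii) and Lemma~\ref{lem:surgery}, there is $x'\in K$ with $a_e(x')\ge c$ for all central $e$. For a function $u\ge0$, apply \eqref{eq:div} to the field $u(x)(x-x')$ to get
\[
\sum_ea_e(x')\int u\,d\nu_e^K\le|B|\,\E_Ku+\diam(K)\,\E_K|\partial u| .
\]
Take $u=1$, and then $u=|D_ev-D_e\bar v|$ together with Theorem~\ref{thm:cheeger}. For central $e$ we obtain
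\begin{equation}\label{eq:trace}
w_e^K\le CR^2,\qquad w_e^K|D_e\bar v|\le R^C\mathcal N .
\end{equation}

\emph{Step 2: a circuit of large facets.} Suppose that $i\in B_{R/2}(y)$ is $\ell_0$-regular for $x$. The $B_{\ell_0^{10}}(i)$-fibre through $x$ has bounded dimension and diameter, and it contains the point given by Lemma~\ref{lem:surgery}. A homothety centred at that point shows that a fraction at least $c$ of this fibre is flat at $i$. By Lemma~\ref{lem:crease},
\[
w_e^K\ge c\,\p_K[i\text{ is }\ell_0\text{-regular}]\qquad\text{for all }e\ni i.
\]
Consider the vertices $i$ for which the last probability is below $1/(4|B|)$. With $\p_K$-probability at least $3/4$, none of them is $\ell_0$-regular. As $K$ is good, some circuit $\mathcal O\subset B_{R/2}(y)$ around $B_2(y)$ avoids them all. Thus $w_e^K\ge cR^{-2}$ for every $e$ touching $\mathcal O$.

\emph{Step 3: the mean of $v$.} By \eqref{eq:trace}, $|D_e\bar v|\le R^C\mathcal N$ for $e$ touching $\mathcal O$. Any two triangles of these rhombi are joined by a chain of at most $CR^2$ such rhombi. So there is an affine function $\la$ with $|\bar v-\la|\le R^C\mathcal N$ on all of them. Let $z$ equal $\bar v-\la$ strictly inside $\mathcal O$, and $0$ elsewhere. A rhombus that does not touch $\mathcal O$ lies entirely inside or entirely outside it. Hence \eqref{eq:trace} gives $\sum_ew_e^K|D_ez|\le R^C\mathcal N$. Applying \eqref{eq:div} to the field $(x(i)-x'(i))z$, we get
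\[
|z(i)|\le\diam(K)\sum_ew_e^K|D_ez|\qquad\text{for every }i\in B.
\]
Therefore $|D_{e_0}\bar v|=|D_{e_0}z|\le R^C\mathcal N$.

\emph{Step 4: fluctuations.} Let $u=D_{e_0}v$. By Step 3 and Theorem~\ref{thm:cheeger}, its median satisfies $|u_*|\le R^C\mathcal N$. Apply Theorem~\ref{thm:cheeger} to $\operatorname{sgn}(u-u_*)\rho(u-u_*)$ and use \eqref{eq:rho}:
\[
\E_K\rho(u-u_*)\le\diam(K)\,\E_K\big[|\rho'(u-u_*)|\,|\partial u|\big]\le\tfrac12\E_K\rho(u-u_*)+R^C\E_K\rho(|\partial u|).
\]
The lemma follows from $\rho(t+t')\le2\rho(t)+2\rho(t')$, \eqref{eq:rho} and Jensen's inequality.
\end{proof}

Steps 1 and 4 also apply to $K=P_n(s)$, with $x'=0$. Since $w_e\ge c$, they give, for every $C^1$ function $u$,
\begin{equation}\label{eq:top}
\E\rho(u)\le n^C\Big(\E\rho(|\partial u|)+\int|u|\,d\nu_e\Big).
\end{equation}

Let $\mathcal R_y$ be the least power of two $R\ge R_0$ such that $R>n/100$ or the $B_R(y)$-fibre is good. For $e$ with base $y$, put $W_e=W_y=\mathcal R_y^{C_0}$, where $C_0$ is a large constant. By Lemma~\ref{lem:sparse}, $W$ is tame.

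\section{Upper bounds on exponential moments}\label{sec:upper}

Let $h\in\R^3$ with $|h|\le\frac12\min_rs_r$. A \emph{transport field} is a $C^1$ vector field $v$ on $P_n(s)$ such that $I+\partial v$ is symmetric positive definite and $x+v(x)\in P_n(s+h)$ for all $x$. We extend $v$ to be invariant under the addition of constants to $x$, so that $\partial v$ is a symmetric matrix indexed by $V(\T_n)$. Put $g=Dv-h$. The slacks of $x+v(x)$ in $P_n(s+h)$ are $a'=a-g\ge0$, so $g_e\le0$ where $a_e=0$. With $\Theta(t)=t-\log(1+t)$, the identity \eqref{eq:div} gives
\begin{equation}\label{eq:deficit}
\DD(v):=\sum_ew_eh_e-\E\log\det(I+\partial v)=\E\tr\Theta(\partial v)+\sum_e\int|g_e|\,d\nu_e .
\end{equation}

\begin{lem}\label{lem:variational}
For every Lipschitz function $\Phi$,
\[
\log\frac{\int_{P_n(s+h)}e^\Phi}{|P_n(s)|}-\sum_ew_eh_e\le\sup_v\big\{\E\,\Phi(X+v(X))-\DD(v)\big\},
\]
where $v$ ranges over transport fields.
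\end{lem}

\begin{proof}
Let $\mathcal T$ be the map of Theorem~\ref{thm:brenier} from the uniform law on $P_n(s)$ to the law proportional to $e^\Phi$ on $P_n(s+h)$. In the interior, $e^{\Phi\circ\mathcal T}\det\partial\mathcal T$ is constant and equal to the quotient on the left. Take $v(x)=\mathcal T(\la x)-x$ and let $\la\uparrow1$.
\end{proof}

\begin{lem}\label{lem:transport}
Let $v$ be a transport field. Let $\psi_e$ be functions of $X$ with $|\psi_e|\le\bar\psi_e\le c$, where the $\bar\psi_e$ are deterministic. Then
\[
\E\sum_e|\psi_eg_e|\le\tfrac12\DD(v)+4\,\E\sum_eW_e\psi_e^2+C\sum_e\exp(-\bar\psi_e^{-c}).
\]
\end{lem}

\begin{proof}
Let $M$ be a symmetric matrix with eigenvalues above $-1$, and let $M_B$ range over disjoint principal blocks. Then
\[
\sum_B\rho(\|M_B\|)\le\sum_B\tr\rho(M_B)\le\tr\rho(M)\le C\tr\Theta(M).
\]
The first inequality holds because $\rho(\sqrt t)$ is concave, hence subadditive. The second is Jensen's inequality in a basis that diagonalizes the blocks. The boxes of radius $R$ split into $CR^2$ families of disjoint boxes. So Lemma~\ref{lem:hardy}, applied to $(v-q_h)|_B$, gives
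\[
\sum_{e=(y,r)}\E[\rho(g_e);\ \mathcal R_y=R]\le R^C\DD(v).
\]
For $R>n/100$ the same follows from \eqref{eq:top}. Since $C_0$ is large, $\sum_e\E[\rho(g_e)/W_e]\le\DD(v)$.

Where $4W_e\bar\psi_e\le1$, \eqref{eq:rho} gives $|\psi_eg_e|\le\rho(g_e)/4W_e+4W_e\psi_e^2$. Elsewhere we use $|g_e|\le a_e+a_e'$, so that
\[
|\psi_eg_e|\le\bar\psi_ea_e+1+(\bar\psi_ea_e'-1)_+ .
\]
By Lemma~\ref{lem:tame} and the Cauchy--Schwarz inequality, the first two terms contribute at most $C\exp(-\bar\psi_e^{-c})$.

The map $x\mapsto x+v(x)$ is injective. So the relative entropy of $X+v(X)$ with respect to the uniform law on $P_n(s+h)$ is $\log(|P_n(s+h)|/|P_n(s)|)-\E\log\det(I+\partial v)$. This is at most $\DD(v)$, by \eqref{eq:tangent}. The entropy inequality and Lemma~\ref{lem:slacks}(b) for $s+h$ now give
\[
4\,\E\sum_e(\bar\psi_ea_e'-1)_+\le\DD(v)+C\sum_e\exp(-c/\bar\psi_e).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:conc}
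Let $\psi^y$ be finitely many deterministic functions with $|\psi^y_e|\le\bar\psi_e\le c$. If $|\Phi(x)-\Phi(x')|\le\max_y\ip{|\psi^y|}{|Dx-Dx'|}$ for all $x,x'$, then
\[
\log\E e^{\Phi-\E\Phi}\le4\,\E\max_y\sum_eW_e(\psi_e^y)^2+C\sum_e\exp(-\bar\psi_e^{-c}).
\]
For a single $\psi$ the bound is $C\|\psi\|_2^2$. In particular,
\begin{equation}\label{eq:bernstein}
\log\E e^{\ip\psi{DX}}\le C\|\psi\|_2^2\qquad\text{if }\|\psi\|_\infty\le c .
\end{equation}
\end{cor}

\begin{proof}
Use the two lemmas with $h=0$, taking for $\psi$ the $\psi^y$ that maximizes $\ip{|\psi^y|}{|g(X)|}$.
\end{proof}

\section{Asymptotics of exponential moments}\label{sec:sharp}

\subsection{Local limits}

Until Theorem~\ref{thm:laplace}, $n$ runs through a sequence along which the three numbers $w_e$ converge and the law of the slack field converges weakly to a law $\mu$. Under $\mu$ we have $a=s-Dx$, where $x:\Z^2\to\R$ is defined up to an affine function. We write $\tau_y$ for the shift by $y$, and call a function \emph{local} if it depends on finitely many slacks.

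The law $\mu$ is stationary, has log-concave marginals, and satisfies Lemma~\ref{lem:slacks}(c) by Fatou's lemma. In particular all slacks are positive almost surely. The identity $\E\partial_jF=0$ passes to the limit for bounded smooth local $F$ with bounded derivatives that vanish whenever a rhombus containing $j$ has zero slack. Hence $\mu$ is uniform on fibres. It follows that Sections~\ref{ssec:good} and~\ref{ssec:hardy} apply to $\mu$, with $n=\infty$ in the definition of $W$. By Corollary~\ref{cor:conc}, the average over $B_R(0)$ of the shifts of a bounded Lipschitz local function has variance $O(R^{-2})$. So $\mu$ is ergodic.

\subsection{Vector fields tangent to the facets}

Fix a small $\alpha>0$; constants may now depend on it. A set of rhombi is \emph{connected} if it is connected through shared vertices. Given $x$, let $S$ be a random set that contains each $e$ independently with probability $\theta(a_e/\alpha)$. For a finite connected set $T$, let $\pi_T(x)$ be the probability that $T$ is a component of $S$. This is a smooth local function. It vanishes with its derivatives unless $a\le2\alpha$ on $T$. Moreover $|\partial_j\pi_T|\le C$, and $\partial_j\pi_T=0$ unless $j$ is within distance $2$ of $T$.

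Suppose that $\xi$ is locally of the form $Df$. Let $p_T[\xi]$ be the function $p$ of least $\ell_2$ norm with $Dp=\xi$ on $T$. It is linear in $\xi$ and supported on the vertices of $T$. By (F1), for any such vertex $i$,
\begin{equation}\label{eq:pT}
\|p_T[\xi]\|_2\le C|T|^3\max_{H_{3|T|}(i)}|\xi| .
\end{equation}
Define
\[
u^0[\xi]=-\sum_T\pi_T\,p_T[\xi],\qquad M^0[\xi]=\partial u^0[\xi].
\]
At most $C^k$ connected sets of size $k$ contain a given vertex. So for small $\alpha$, Lemma~\ref{lem:slacks}(c) shows that these series converge absolutely in $L^2$, with
\begin{equation}\label{eq:M0}
\|u^0_i[\xi]\|_{L^2}\le C\sum_ye^{-|y-i|}|\xi(y)|,\qquad
\|M^0_{ij}[\xi]\|_{L^2}\le C\sum_ye^{-|y-i|-|y-j|}|\xi(y)| .
\end{equation}
The same holds on $\T_n$, uniformly in $n$, if the sums are restricted to $|T|\le k_0$ for some $k_0\le n/100$.

\begin{defn}
A \emph{corrector} is a pair of fields $g=(g_e)$ and $M=(M_{ij})$, defined $\mu$-almost everywhere, with the following properties.
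\begin{itemize}
\item $g_{e+y}=g_e\circ\tau_y$ and $M_{i+y,j+y}=M_{ij}\circ\tau_y$, and $g$ lies almost surely in the range of $D$.
\item $g_e\in L^{4/3}(\mu)$, and $\EE(M):=\E_\mu\sum_jM_{0j}^2<\infty$.
\item For all $e$ and $j$, and every bounded smooth local $F$ with bounded derivatives that vanishes whenever some $e'\ne e$ containing $j$ has zero slack,
\begin{equation}\label{eq:ibp}
\E_\mu[g_e\,\partial_jF]=-\E_\mu[F\,D_eM_{\cdot j}].
\end{equation}
\end{itemize}
\end{defn}

By \eqref{eq:ibp}, on almost every $B$-fibre with $B\supset e$, the function $g_e$ is in $H^1$, satisfies $\partial_jg_e=D_eM_{\cdot j}$, and has zero trace on $\{a_e=0\}$.

\begin{lem}\label{lem:A}
Every corrector satisfies $\E_\mu[g_e^2/W_e]\le C\EE(M)$. There is a positive definite symmetric matrix $A$, independent of $\alpha$, such that for all $\xi\in\R^3$,
\[
A\xi\cdot\xi=\inf\{\EE(M):(g,M)\text{ is a corrector and }\E_\mu g=\xi\}.
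\]
\end{lem}

\begin{proof}
On a box $B$, let $v$ be the solution of $Dv=g$ that is orthogonal to the affine functions. Then $\partial_jv$ is an orthogonal projection of $M_{\cdot j}|_B$. Apply Lemma~\ref{lem:hardy} to $\la v$ and let $\la\to0$. On good fibres this gives $\E_Kg_{e_0}^2\le R^C\E_K\sum_{i,j\in B}M_{ij}^2$. Summing over $R$ proves the first claim. It implies $|\E_\mu g|^2\le C\EE(M)$.

Correctors form a vector space on which $\EE$ is a quadratic form. So it remains to find a corrector with mean $\xi$. Take $g=\xi+Du^0[\xi]$ and $M=M^0[\xi]$. The components of $S$ are almost surely finite, so $\sum_{T\ni e}\pi_T=\theta(a_e/\alpha)$ and
\[
g_e=\big(1-\theta(a_e/\alpha)\big)\xi_e-\sum_{T\not\ni e}\pi_T\,D_ep_T[\xi].
\]
Each term is smooth and local, and vanishes for $a_e\le\alpha$. So \eqref{eq:ibp} holds term by term.
\end{proof}

\subsection{Localization of a corrector}

\begin{lem}\label{lem:local}
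Let $\xi\in\R^3$ be a unit vector, let $0<\delta<1/10$, and let $R$ be large. Put $B=B_R(0)$, $B'=B_{(1-\delta)R}(0)$ and $\ell=\lfloor R^{1/100}\rfloor$. There is a smooth compactly supported $\R^{B'}$-valued function $z$ of $x|_{B_{R+3}(0)}$ modulo affine functions, with the following properties on $\{a\ge0\}$.
\begin{itemize}
\item[(a)] For some $\tau>0$ and every $e$, $D_ez=0$ where $a_e\le\tau$.
\item[(b)] On the support of $z$, no connected set of $\ell$ rhombi in $B$ has all slacks at most $2\alpha$.
\item[(c)] $\E_\mu\sum_{i,j\in B}(M^0_{ij}[\xi]+\partial_jz_i)^2\le(A\xi\cdot\xi+C\delta)|B|$.
\end{itemize}
\end{lem}

\begin{proof}
Take a corrector with $\E_\mu g=\xi$ and $\EE(M)\le A\xi\cdot\xi+\delta$. Let $u$ solve $Du=g-\xi$ on $B$ and be orthogonal to the affine functions. Put $\bar u=\kappa_\ell*u$, $q=q_\xi$ and $M^0=M^0[\xi]$. Jacobians in this proof are $B\times B$ matrices. We will use that averages of an integrable stationary field are uniformly integrable.

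\emph{Step 1: a tangent field.} Let $\chi:\Z^2\to[0,1]$ equal $1$ on $B_{(1-3\delta)R}(0)$ and $0$ outside $B_{(1-2\delta)R}(0)$, with $|\nabla^k\chi|\le C(\delta R)^{-k}$ for $k=1,2$. Replace $\chi$ by its mean on the vertices of each component of $S$, and average over $S$. Call the result $\tilde\chi$. Let $\Pi$ be the average over $S$ of the orthogonal projection onto $\{f:Df=0\text{ on }S\}$. This projection acts separately on each component, and $\Pi f=f+u^0[Df]$.

Work on the open set where the condition in (b) holds. There the components of $S$ near $B'$ have fewer than $\ell$ rhombi. Define on $B'$
\[
z^0=\tilde\chi\,\big(q+u-\Pi(q+\bar u)\big)+\Pi(\chi\bar u).
\]
This vanishes near the boundary of $B'$, and we extend it by zero. On $\{a_e=0\}$ the function $\tilde\chi$ is constant on $e$, $D_e\Pi=0$, and $D_e(q+u)=g_e$ has zero trace. So $D_ez^0$ has zero trace there.

\emph{Step 2: its energy.} Let $U=B\setminus B_{(1-4\delta)R}(0)$ and $U^+=B\setminus B_{(1-5\delta)R}(0)$. On $B\setminus U$ we have $z^0=u-u^0[\xi]$. So these rows of $M^0+\partial z^0$ are rows of $\partial u$, and $\E_\mu\|\partial u\|^2\le\EE(M)|B|$. The rows of $M^0$ in $U$ contribute $C\delta|B|$. For the rows of $\partial z^0$ in $U$, write $\partial_jz^0=I_j+I_j'+I_j''$, where
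\begin{align*}
I_j&=\tilde\chi\,(\partial_ju-\Pi\,\partial_j\bar u)+\Pi(\chi\,\partial_j\bar u),\\
I_j'&=-\tilde\chi\,(\partial_j\Pi)(q+\bar u)+(\partial_j\Pi)(\chi\bar u),\\
I_j''&=(\partial_j\tilde\chi)\,\big(u-\bar u+(1-\Pi)(q+\bar u)\big).
\end{align*}
The operators in $I_j$ are $\ell_2$ contractions of range $O(\ell)$, so $\|I_j\|_{\ell_2(U)}\le3\|\partial_ju\|_{\ell_2(U^+)}$. An affine function on $B$ has at most a fraction $C\delta$ of its squared norm on $U^+$. Hence the $I_j$ contribute at most $C\delta|B|$ to the expected sum of squares.

Let $N_j-1$ be the size of the component of $\{e:a_e\le6\alpha\}$ that contains the vertex $j$, or zero if there is none. By Lemma~\ref{lem:slacks}(c), $N^6$ is tame. Let $\GG$ be the event that for all $j\in B$ we have $N_j\le\ell/2$, and the averages of $W$ and $N^6$ over $B_{10\ell}(j)$ are at most $C$. By Lemma~\ref{lem:tame}, $\mu(\GG^c)\le Ce^{-R^c}$.

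The derivative $\partial_j$ of an average over $S$ is a bounded combination of the changes caused by adding to $S$ one rhombus $e\ni j$ with $a_e\le2\alpha$. So on $\GG$, the functions $(\partial_j\Pi)f$ and $\partial_j\tilde\chi$ are supported in $B_{2\ell}(j)$, and by \eqref{eq:pT},
\[
\|(\partial_j\Pi)f\|_2\le CN_j^3\max_{H_{2\ell}(j)}|Df|,\qquad|\partial_j\tilde\chi|\le C\ell/(\delta R).
\]
Put $Z_e=(g_e-\xi_e)^2/W_e$, so that $\E_\mu Z_e\le C$ by Lemma~\ref{lem:A}. On $\GG$, the Cauchy--Schwarz inequality gives
\[
\max_{H_{2\ell}(j)}|D\bar u|^2\le C\big(\avg_{H_{10\ell}(j)}|g-\xi|\big)^2\le C\avg_{H_{10\ell}(j)}Z .
\]
Expand $D(\chi\bar u)$ by the product rule, sum over $j$, and use the bound on the averages of $N^6$. On $\GG$ this yields
\[
\sum_j\|I_j'\|_{\ell_2(U)}^2\le C\sum_{e\text{ based in }U^+}(1+Z_e)+C_\delta|B|Q,\qquad Q=\avg_B\big(R^{-2}|\nabla u|^2+R^{-4}u^2\big).
\]

We claim that $\E_\mu[Q;\GG]\to0$ as $R\to\infty$. By the ergodic theorem, the second differences of $u$, viewed as functions on the rescaled box, are almost surely bounded in $L^{4/3}$ and converge weakly to zero. By Rellich's theorem, $R^{-2}u$ and $R^{-1}\nabla u$ are precompact in $L^2$. Any limit of $R^{-2}u$ is affine and orthogonal to the affine functions. So $Q\to0$ almost surely. The embedding $W^{1,1}\subset L^2$ gives $Q\le C(\avg_B|g-\xi|)^2\le C\avg_BZ$ on $\GG$. Thus $Q1_\GG$ is uniformly integrable, which proves the claim.

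By (F1) and \eqref{eq:pT}, on $\GG$ the second factor of $I_j''$ is at most $C\ell^3(1+\avg_{H_{10\ell}(j)}|g-\xi|)$ on $B_{2\ell}(j)$. So the $I_j''$ contribute at most $C_\delta\ell^{10}=o(|B|)$ on $\GG$.

\emph{Step 3: truncation.} Include each $e\subset B$ in a second random set independently with probability $\theta(a_e/3\alpha)$. Let $\zeta(x)$ be the probability that this set contains no connected set of $\ell$ rhombi. Then $\zeta$ is smooth, $|\partial\zeta|\le R^C$, and $\zeta=1$ on $\GG$. Also $\zeta=0$ if some connected set of $\ell$ rhombi in $B$ has all slacks at most $3\alpha$. Put $\zeta'=\zeta\,\theta(\|u\|_2/R^4)$ and $z^1=\zeta'z^0$. Since $\|z^0\|_2\le C(\|u\|_2+R^3)$, the field $z^1$ is bounded. We have
\[
M^0+\partial z^1=(1-\zeta')M^0+\zeta'(M^0+\partial z^0)+z^0\otimes\partial\zeta' .
\]
As $Q\to0$, we have $\zeta'=1$ with probability tending to one. So the first term has expected squared norm $o(|B|)$, by uniform integrability. For the same reason, the derivative of the factor $\theta$ contributes at most $C\,\E_\mu[\|\partial u\|^2;\|u\|_2\ge R^4]=o(|B|)$. Where $\|u\|_2\le2R^4$, the terms $I_j'$, $I_j''$ and $z^0\otimes\partial\zeta$ are at most $R^C$, so they contribute $o(1)$ on $\GG^c$. Hence $z^1$ satisfies (c).

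Replace $z^1$ by its conditional expectation given $x|_{B_{R+3}(0)}$ modulo affine functions. This averages fields on one and the same fibre, so it preserves the zero traces. On the support of $\zeta$, the rows of $M^0$ in $B'$ are functions of $x|_{B_{R+3}(0)}$. So (c) is preserved, by Jensen's inequality.

\emph{Step 4: smoothing.} We now have a bounded field $z$ on the finite-dimensional cone where $a_e>0$ for all $e$ touching $B$. The marginal density of $\mu$ there is constant on fibres, and it is bounded because it is log-concave. Each of the following changes is arbitrarily small in the seminorm $(\E_\mu\|\partial z\|^2)^{1/2}$.

First, set $z=0$ on the fibres that leave a large ball or on which the density is very small. Then $z$ and $\partial z$ are square integrable for Lebesgue measure.

Second, multiply $z$ by logarithmic cutoffs that vanish near the sets $\{a_e=a_{e'}=0\}$, where $e$ touches $B'$ and $e'\ne e$ touches $B$. These sets have codimension two in each fibre, and so have zero capacity.

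Third, subtract $\sum_e\theta(a_e/\tau)(D_ez)\,n_e$ for a small $\tau$. Here $e$ touches $B'$, and $n_e\in\R^{B'}$ is a signed coordinate vector with $D_en_e=1$. By the second change, at most one term is nonzero at any point, and near such a point the fibre is a half-space. The change is small by the one-dimensional Hardy inequality, because $D_ez$ has zero trace. Now (a) holds.

Finally, replace $z(x)$ by $z(x-tq_{(1,1,1)})$ for a small $t>0$, which raises every slack of the argument by $t$, and mollify at a scale much smaller than $t$. This preserves (b), and it preserves (a) with a smaller $\tau$.
\end{proof}

\subsection{Bounding exponential moments from below}

Consider sequences $f=f_n:V(\T_n)\to\R$ and $h=h_n\in\R^3$. Put $\xi=Df-h$, $\eps=\|\xi\|_\infty$ and $t=\|\xi\|_2$, and assume that for some fixed $N_0$,
\begin{equation}\label{eq:slow}
\eps\to0,\qquad\|\nabla\xi\|_2=o(t),\qquad t^2\ge\max(1,n^2\eps^{N_0}).
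\end{equation}
By (F3), $h\to0$. Let $\psi=A\xi$ and $\Phi(x)=\ip\psi{Dx-h}$. For a function $h'$ of the rhombi, define
\[
F(h')=\log\frac{\int_{P_n(s+h')}e^\Phi}{|P_n(s)|},\qquad\text{and put}\quad\Lambda=F(h)-\sum_ew_eh_e .
\]

\begin{lem}\label{lem:lower}
Under \eqref{eq:slow}, $\Lambda\ge\frac12\ip{A\xi}\xi-o(t^2)$.
\end{lem}

\begin{proof}
Let $k_0=\lfloor c_1\log(1/\eps)\rfloor$, with $c_1$ a small absolute constant. Since $t\ge1$, we have $k_0=O(\log n)$. On the torus, $u^0$ and $M^0$ denote the sums over $|T|\le k_0$. Let $J_e$ be the indicator that $e$ lies in a connected set of $k_0+1$ rhombi with slacks at most $2\alpha$. By Lemma~\ref{lem:slacks}(c) and (d), we can fix $\alpha$ so small that
\begin{equation}\label{eq:rare}
\E J_e+\int J_e\,d\nu_e\le\eps^{N_0+2}.
\end{equation}

Fix $\delta$, a finite $\delta$-net of the unit sphere of $\R^3$, and $R\ge1/\delta$ for which Lemma~\ref{lem:local} applies to every point of the net. Place boxes $B=B_R(y_B)$ on a square grid of spacing $2R+10$, filling the torus except for two strips of width $O(R)$. For a uniformly random offset of the grid, two vertices $i,j$ fail to lie in a common box with probability at most $C(1+|i-j|)/R$. By \eqref{eq:M0} we can therefore choose the offset so that
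\begin{equation}\label{eq:offset}
{\sum_{i,j}}'\,\E\,M^0_{ij}[\xi]^2\le C\delta t^2,
\end{equation}
where the sum is over pairs not in a common box.

Let $\xi_B$ be $|\xi(y_B)|$ times a point of the net, with $|\xi_B-\xi(y_B)|\le\delta|\xi(y_B)|$. Let $z^B$ be $|\xi(y_B)|$ times the field of Lemma~\ref{lem:local} for that point, translated to $B$. Put
\[
v=f+u^0[\xi]+\sum_Bz^B,\qquad M=\partial v .
\]
Since $c_1$ is small, $\|Dv-h\|_\infty$ and the absolute row and column sums of $M$ are $O(\sqrt\eps)$. So $x\mapsto x+v(x)$ is injective on $P_n(s)$. If $J_e=0$ and $a_e$ is below a fixed threshold, then $D_ev=h_e$. Consequently
\[
x+v(x)\in P_n(s+h+J(x)),\qquad\E\tr M=\sum_ew_eh_e+o(t^2),
\]
where the second statement uses \eqref{eq:div} and \eqref{eq:rare}.

We next bound $\tr M^2=\sum M_{ij}M_{ji}$. Suppose that $\partial_jz_i^B\ne0$ with $j\notin B$. Then $i\in B'$, and $j$ lies in no box. By Lemma~\ref{lem:local}(b), $M_{ji}=M^0_{ji}[\xi]=0$. So $M_{ij}M_{ji}=M^0_{ij}[\xi]M^0_{ji}[\xi]$ for all pairs not in a common box, and \eqref{eq:offset} gives
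\[
\E\tr M^2\le\sum_B\E\sum_{i,j\in B}\big(M^0_{ij}[\xi]+\partial_jz_i^B\big)^2+C\delta t^2 .
\]
By \eqref{eq:M0}, replacing $M^0[\xi]$ by $M^0[\xi_B]$ changes the square root of this sum by at most $C\delta t+C_R\|\nabla\xi\|_2$. After this replacement, each expectation is $|\xi(y_B)|^2$ times one of finitely many expectations, and these converge to their values under $\mu$. By Lemma~\ref{lem:local}(c) and \eqref{eq:slow},
\[
\E\tr M^2\le\ip{A\xi}\xi+C\delta t^2+o(t^2).
\]
The terms of order three and higher in $\log\det(I+M)$ are $O(\sqrt\eps\,\|M\|^2)$, and $\E\|M\|^2=O(t^2)$. Also $\|D^*\psi\|_2=o(t)$ and $\E\|v-f\|_2^2=O(t^2)$, so $\E\Phi(X+v)=\ip{A\xi}\xi+o(t^2)$. Writing $G=\Phi(X+v)+\log\det(I+M)$, we have shown that
\[
\E G\ge\sum_ew_eh_e+\tfrac12\ip{A\xi}\xi-C\delta t^2-o(t^2).
\]

It remains to pay for the violated constraints. For each value $J'$ of $J$, a change of variables on $\{J=J'\}$ and Jensen's inequality give
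\[
F(h+J')\ge\log\p[J=J']+\E[G\mid J=J'].
\]
The function $F$ is concave, by Pr\'ekopa's theorem. So $F(h+\E J)$ is at least $\E G$ minus the Shannon entropy of $J$. By \eqref{eq:rare} this entropy is at most $Cn^2\eps^{N_0+1}=o(t^2)$. Finally, $P_n(s+h+\E J)\subset(1+C\eps^{N_0+2})P_n(s+h)$, and $|\ip\psi{Dx}|\le Cn^2$ on $P_n(s+h)$ by (F3). Rescaling gives $F(h+\E J)\le F(h)+o(t^2)$. Now let $\delta\to0$.
\end{proof}

\subsection{Bounding exponential moments from above}

\begin{lem}\label{lem:upper}
Under \eqref{eq:slow}, $\Lambda\le\frac12\ip{A\xi}\xi+o(t^2)$.
\end{lem}

\begin{proof}
It suffices to prove this with all limits taken along an arbitrary nonprincipal ultrafilter. By Lemma~\ref{lem:variational} there are transport fields $v$ with $\Lambda\le\E\ip\psi g-\DD(v)+o(1)$. By Lemma~\ref{lem:transport}, $\E\ip\psi g\le\frac12\DD(v)+Ct^2$. So we may assume that $\DD(v)\le Ct^2$.

Let $\phi$ be deterministic, with $\|\phi\|_2\le C$ and $t\|\phi\|_\infty\to0$, and let $G$ be bounded, continuous and local. Apply Lemma~\ref{lem:transport} with the coefficient $\la t\phi(y)\,G\circ\tau_y$ on the rhombus $e+y$. The last term in that lemma is then $o(t^2)$. Using $\E W_e^2\le C$ and optimizing over the constant $\la$, we get
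\begin{equation}\label{eq:weak}
\lim\frac1t\Big|\E\sum_y\phi(y)\,g_{e+y}\,G\circ\tau_y\Big|\le C\|G\|_{L^4(\mu)}\lim\|\phi\|_2 .
\end{equation}

Take a singular value decomposition $\psi(y)=t\sum_{\beta=1}^3\phi_\beta(y)\zeta_\beta$, with orthonormal functions $\phi_\beta$ and bounded orthogonal vectors $\zeta_\beta\in\R^3$. By \eqref{eq:weak} with $\phi=|\zeta_\beta|\phi_\beta$, the indices with $\zeta_\beta\to0$ contribute $o(t^2)$ to $\E\ip\psi g$, and we discard them. For the other indices, $t\|\phi_\beta\|_\infty=O(\eps)$ and $\|\nabla\phi_\beta\|_2\to0$.

Split $M=\partial v$ spectrally as $M'+M''$, where $M'$ carries the eigenvalues in $[-\sqrt\eps,\sqrt\eps]$. By \eqref{eq:deficit},
\[
\E\|M'\|^2\le(2+o(1))\DD(v),\qquad\E\sum_y|M''_{i+y,j+y}|\le\E\tr|M''|\le Ct^2/\sqrt\eps .
\]
Define $g^\beta$ and $M^\beta$ by
\[
\E_\mu[g_e^\beta G]=\lim\frac1t\E\sum_y\phi_\beta(y)g_{e+y}\,G\circ\tau_y,\qquad
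\E_\mu[M_{ij}^\beta G]=\lim\frac1t\E\sum_y\phi_\beta(y)M_{i+y,j+y}\,G\circ\tau_y .
\]
By \eqref{eq:weak}, the first formula defines an element of $L^{4/3}(\mu)$. In the second, $M''$ contributes $O(\sqrt\eps)$. So $M^\beta_{0j}$ is the weak limit of $t^{-1}\sum_y\phi_\beta(y)M'_{y,j+y}\circ\tau_{-y}$, and Bessel's inequality gives
\[
\sum_\beta\EE(M^\beta)\le\lim t^{-2}\E\|M'\|^2\le2\lim t^{-2}\DD(v).
\]

Each pair $(g^\beta,M^\beta)$ is a corrector. Indeed, it is stationary because $\|\nabla\phi_\beta\|_2\to0$. The range of $D$ on $\Z^2$ is defined by linear relations with finite support, and these pass to the limit. On the torus, \eqref{eq:div} gives the averaged form of \eqref{eq:ibp} with an error of at most $Ct^{-1}\|\phi_\beta\|_\infty\sum_e\int|g_e|\,d\nu_e=O(\eps)$. By Lemma~\ref{lem:A},
\[
\lim\frac\Lambda{t^2}\le\sum_\beta\Big(\lim\zeta_\beta\cdot\E_\mu g^\beta-\tfrac12\EE(M^\beta)\Big)\le\tfrac12\lim\sum_\beta A^{-1}\zeta_\beta\cdot\zeta_\beta=\lim\frac{\ip{A\xi}\xi}{2t^2}.\qedhere
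\]
\end{proof}

\begin{thm}\label{thm:laplace}
For every $s\in(0,\infty)^3$ there are $w\in\R^3$ and a positive definite matrix $A$ such that
\[
\sigma(s+h)=\sigma(s)-w\cdot h+\tfrac12Ah\cdot h+o(|h|^2).
\]
If $\xi=Df$ satisfies \eqref{eq:slow} along any sequence $n\to\infty$, then
\[
\log\E\exp\ip{A\xi}{DX}=\big(\tfrac12+o(1)\big)\ip{A\xi}\xi .
\]
\end{thm}

\begin{proof}
Along our subsequence, the last two lemmas give $\Lambda=(\frac12+o(1))\ip{A\xi}\xi$. Take $f=0$ and any sequence of nonzero $h\to0$, and let $n$ grow fast enough. By (F3), $\Phi$ is the constant $n^2Ah\cdot h$. This yields the expansion of $\sigma$. In particular, $A$ does not depend on the subsequence. Every sequence of $n$ has a subsequence of the kind we fixed, so the case $h=0$ gives the second claim.
\end{proof}

\section{Sharp tails and extreme slopes}

We use Fourier series with frequencies $k\in\frac{2\pi}n\Z^2\cap(-\pi,\pi]^2$. For $\ell\ge1$, let $X_\ell$ be the image of $X$ under the multiplier $\theta(\ell|k|)$. Thus $X_\ell=0$ for $\ell\ge n$. The symbol $\hat D$ of $D$ satisfies $|\hat D(k)|\asymp|k|^2$, and the symbol of $D^*AD$ is $\mathfrak a(k)(1+O(|k|))$. If $\phi$ has mean zero, then $\ip\phi X=\ip{A\xi}{DX}$, where
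\begin{equation}\label{eq:fourier}
\xi=D(D^*AD)^{-1}\phi,\qquad\ip{A\xi}\xi=\frac1{n^2}\sum_{k\ne0}\frac{|\hat\phi(k)|^2}{\mathfrak a(k)}\big(1+O(|k|)\big).
\end{equation}

Let $1\le\ell\le n$. Suppose that a symbol is supported in $|k|\le2/\ell$, and that its derivatives of order $i\le4$ are $O(\ell^{i+j})$. By Poisson summation, its kernel is
\begin{equation}\label{eq:kernel}
O\big(\ell^{j-2}(1+|y|/\ell)^{-4}\big).
\end{equation}
In particular $\|X-X_\ell\|_\infty\le C\ell\|\nabla X\|_\infty$ and $\|\nabla(X-X_\ell)\|_\infty\le C\ell\|DX\|_\infty$. Also, for $i=0,1$, each component of $\nabla^i(X_\ell-X_{2\ell})(y)$ equals $\ip\psi{DX}$ with
\begin{equation}\label{eq:piece}
|\psi(y')|\le C\ell^{-i}(1+|y'-y|/\ell)^{-4}.
\end{equation}

\subsection{The tail of the $\ell_\infty$ norm}

\begin{lem}\label{lem:chain}
If $0<\delta\le1$, $t\ge1/\delta$ and $n\ge\delta^{-4}$, then
\[
\p\big[\|X-X_{\delta^4n}\|_\infty>C\delta tn\big]\le C_\delta\,e^{-ct^2/\delta}.
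\]
\end{lem}

\begin{proof}
The function $U=X_\ell-X_{2\ell}$ is band-limited, so $U=\kappa*U$ for a kernel with $\|\kappa\|_1\le C$ and $\|\kappa\|_\infty\le C\ell^{-2}$. By Jensen's inequality, $e^{\la\|U\|_\infty}\le C\ell^{-2}\sum_ye^{C\la|U(y)|}$. So \eqref{eq:bernstein} and \eqref{eq:piece} give $\E e^{\la\|U\|_\infty}\le C(n/\ell)^2e^{C\la^2\ell^2}$ for $0\le\la\le c$. If $\delta t\le\ell\le n$, it follows that
\[
\p\big[\|U\|_\infty>t\sqrt{n\ell}\,\big]\le C(n/\ell)^2e^{-c\min(t^2n/\ell,\;t\sqrt{n\ell})}\le C(n/\ell)^2e^{-c\delta t^2\sqrt{n/\ell}} .
\]
Sum over the scales $\ell=2^{-j}\delta^4n\ge\delta t$ with $j\ge1$. What is left is $X-X_\ell$ with $\ell\le2\delta t$. By (F4) its sup norm is at most $C\delta tn$.
\end{proof}

For a continuous $h:\R^2/\Z^2\to(0,\infty)^3$, let $Q_n(h,\delta)$ be the set of $x\in\R^{V(\T_n)}$ with $Dx\le h(\cdot/n)$ and $\|x\|_\infty\le\delta n^2$.

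\begin{lem}\label{lem:volume}
For every $\delta'>0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac{\log|Q_n(h,\delta)|}{n^2}\le-\int\sigma(h)\le\liminf_{n\to\infty}\frac{\log|Q_n(h,\delta')|}{n^2}.
\]
\end{lem}

\begin{proof}
Fix a small $\eta>0$. Cut $\T_n$ into $k^2$ squares of side $n_1=\lfloor n/k\rfloor$ and $O(kn)$ further vertices. Choose $k$ so that on each square $\square$, $h$ is within $\eta/2$ of a constant $h_\square$. Let $\vartheta:(0,1)\to(0,1]$ be smooth, equal to $t^3$ near $0$ and to $(1-t)^3$ near $1$, with $\int\log\vartheta>-\eta/2$. On each square, let $\chi$ be $\vartheta\otimes\vartheta$ sampled at the centres of the $n_1^2$ cells. For large $n$, multiplication by $\chi$ has Jacobian between $e^{-\eta n_1^2}$ and $1$.

Suppose that $|x|\le\beta n_1^2$ and $|\nabla x|\le\beta n_1$ on a square, with $\beta\le1$. Then $\chi x=O(1/n_1)$ within distance $3$ of its sides, and $D(\chi x)\le(Dx)_++C_\eta\beta$ inside. So such pieces may be placed side by side, or each wrapped onto $\T_{n_1}$, without violating a constraint along the seams.

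For the upper bound, map $x\in Q_n(h,\delta)$ to its pieces $\chi x$ and its remaining coordinates. If $\delta$ is small, then by (F4) each piece lies in $P_{n_1}(h_\square+\eta)$, up to a constant of size at most $n^2$. Hence
\[
|Q_n(h,\delta)|\le n^{Ckn}e^{\eta n^2}\prod_\square|P_{n_1}(h_\square+\eta)| .
\]
For the lower bound, take on each square a point of $P_{n_1}(h_\square-\eta)$ with sup norm at most $n_1^{3/2}$. By Lemma~\ref{lem:chain} with $\delta=1$, these points form at least half of that polytope. Add a constant from $[0,1]$, multiply by $\chi$, and give the remaining vertices values in $[0,1/n]$. By (F4) the result lies in $Q_n(h,\delta')$, so
\[
|Q_n(h,\delta')|\ge n^{-Ckn}e^{-\eta n^2}\prod_\square|P_{n_1}(h_\square-\eta)| .
\]
Let $n\to\infty$ and then $\eta\to0$, using the continuity of $\sigma$.
\end{proof}

For a function $f$ on $\R^2/\Z^2$ put $\mathsf Df=(f_{11}+f_{12},\,-f_{12},\,f_{22}+f_{12})$, where subscripts denote partial derivatives. Define
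\[
\mathcal J_s(\eps)=\inf\Big\{\int\sigma(s-\mathsf Df)-\sigma(s):\ f\in C^\infty(\R^2/\Z^2),\ \int f=0,\ \mathsf Df<s,\ \|f\|_\infty>\eps\Big\}\in[0,\infty].
\]

\begin{thm}\label{thm:main}
Let $s\in(0,\infty)^3$, and let $\gamma_s$ be given by \eqref{eq:constants}.
\begin{itemize}
\item[(I)] $p_n(s,\eps)\le Ce^{-c\eps^2n^2}$ for all $\eps>0$.
\item[(II)] If $\eps_n\to0$ and $n\eps_n\to\infty$, then
\[
\lim_{n\to\infty}\frac{\log p_n(s,\eps_n)}{\eps_n^2n^2}=-\frac1{2\gamma_s}.
\]
\item[(III)] $\lim_{n\to\infty}n^{-2}\log p_n(s,\eps)=-\mathcal J_s(\eps)$ at every continuity point $\eps>0$ of $\mathcal J_s$. The function $\mathcal J_s$ has at most two discontinuities, and $\mathcal J_s(\eps)\sim\eps^2/2\gamma_s$ as $\eps\to0$.
\end{itemize}
\end{thm}

\begin{proof}
Part (I) is Lemma~\ref{lem:chain} with $\delta=1$.

For (II), put $t=n\eps_n$ and $U=X_{\delta^4n}/n$, with $\delta$ small and fixed. For fixed $\la\ne0$, write $\la tU(0)$ in the form \eqref{eq:fourier}. Then $\|\xi\|_2\asymp t$, while $\|\xi\|_\infty$ and $\|\nabla\xi\|_2$ are $O(t/n)$. So \eqref{eq:slow} holds with $N_0=3$, and Theorem~\ref{thm:laplace} gives
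\[
t^{-2}\log\E e^{\la tU(0)}\to\tfrac12\la^2\gamma(\delta),\qquad\gamma(\delta)=\sum_{j\ne0}\frac{\theta(2\pi\delta^4|j|)^2}{\mathfrak a(2\pi j)} .
\]
By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, $t^{-2}\log\p[|U(0)|>bt]\to-b^2/2\gamma(\delta)$ for every $b>0$. The function $U$ is a trigonometric polynomial in $y/n$ of bounded degree. So $\|U\|_\infty$ is at most $1+\delta$ times the maximum of $|U|$ over a deterministic set of $C_\delta$ vertices. With Lemma~\ref{lem:chain}, this gives
\[
\p[|U(0)|>(1+C\delta)t]-C_\delta e^{-ct^2/\delta}\le p_n(s,\eps_n)\le C_\delta\,\p[|U(0)|>(1-C\delta)t]+C_\delta e^{-ct^2/\delta}.
\]
Since $\gamma(\delta)\to\gamma_s$ as $\delta\to0$, (II) follows.

For (III), write $f^{(n)}=n^2f(\cdot/n)$. If $f$ is smooth, then $Df^{(n)}=\mathsf Df(\cdot/n)+O(1/n)$. Passing between functions and functions modulo constants will only cost polynomial factors in the volumes. Let $f$ be a competitor for $\mathcal J_s(\eps)$. For small $\eta$ and $\delta$, every point of $f^{(n)}+Q_n(s-\mathsf Df-\eta,\delta)$, minus its mean, lies in $P_n(s)$ and has sup norm above $\eps n^2$. So Lemma~\ref{lem:volume} gives $\liminf n^{-2}\log p_n(s,\eps)\ge-\mathcal J_s(\eps)$.

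For the upper bound, pass to a subsequence that realizes the $\limsup$; we may assume $p_n(s,\eps)>0$ along it. By (F4), if $\delta_n\to0$ slowly, then $\{x\in P_n(s):\|x\|_\infty>\eps n^2\}$ is covered by $e^{o(n^2)}$ cubes of radius $\delta_nn^2$ centred in this set. Take a most likely cube. By the Arzel\`a--Ascoli theorem, its rescaled centre converges along a further subsequence to a Lipschitz function $f$. We have $\int f=0$, $\|f\|_\infty\ge\eps$, and $\mathsf Df\le s$ as distributions. For every $\delta>0$,
\[
p_n(s,\eps)\le e^{o(n^2)}\,\p\big[\|X-f^{(n)}\|_\infty\le\delta n^2\big].
\]
The function $x\mapsto\p[\|X-x\|_\infty\le\delta n^2]$ is log-concave and invariant under lattice shifts. So it does not decrease when $x$ is replaced by an average of its shifts. The last display therefore also holds for any mollification $\tilde f$ of $f$, with $2\delta$ in place of $\delta$. For $\eta>0$ the event is then contained in $\tilde f^{(n)}+Q_n((1+\eta)s-\mathsf D\tilde f,2\delta)$. By Lemma~\ref{lem:volume} and scaling,
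\[
\limsup n^{-2}\log p_n(s,\eps)\le\log(1+\eta)+\sigma(s)-\int\sigma\Big(s-\frac{\mathsf D\tilde f}{1+\eta}\Big).
\]
Hence the $\limsup$ is at most $-\mathcal J_s(\eps')$ for every $\eps'<\eps$.

Finally, $\mathcal J_s$ is the minimum of two nondecreasing convex functions, given by the constraints $f(0)>\eps$ and $f(0)<-\eps$. Each is finite near $0$, and continuous except possibly where it becomes infinite. The asymptotics of $\mathcal J_s$ follow by applying (II) to any sequence $\eps\to0$, with $n$ growing fast enough.
\end{proof}

\subsection{The longest edge of the honeycomb}

\begin{thm}\label{thm:edge}
With probability tending to one, $c\sqrt{\log n}\le\max_ea_e\le C\sqrt{\log n}$.
\end{thm}

\begin{proof}
Let $G$ be the piecewise linear extension of $q_s-X$ to the plane, drawn with equilateral triangles. It is convex. Its Laplacian spreads a fixed multiple of $a_{e'}$ uniformly on the short diagonal of each rhombus $e'$. Let $o$ be the midpoint of the short diagonal of $e=(y,r)$. The function $\ell\mapsto\int_0^{2\pi}G(o+\ell e^{\mathrm i\varphi})\,d\varphi$ is convex. Its derivative is the mass of $\Delta G$ in the disc of radius $\ell$ around $o$, divided by $\ell$. Comparing with $\ell\to0$ gives $\sum_{e'\in H_\ell(y)}a_{e'}\ge c\ell a_e$. So if $a_e>C\ell$, then $H_\ell(y)$ is heavy. The upper bound follows from \eqref{eq:heavy} with $\ell=\lceil\sqrt{\log n}\,\rceil$.

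For the lower bound, take $cn^2/R^2$ well-separated boxes of radius $R=\lfloor\frac14\sqrt{\log n}\rfloor$. By Lemma~\ref{lem:sparse} and Markov's inequality, at least half of their fibres are good, with probability tending to one. A good fibre $K$ contains the point $x'$ from Step 1 of Lemma~\ref{lem:hardy}. Let $u$ be the function \eqref{eq:crease} with $\ell=R/10$, placed at the centre of the box. For small $c$, the point $x''=x'-cRu$ lies in $K$ and has a slack of at least $cR$. That slack is at least $cR/2$ on $\frac12(x''+K)$, a set of relative volume $2^{-(2R+1)^2}\ge1/n$. Conditional independence completes the proof.
\end{proof}

\subsection{The set of slopes}

\begin{thm}\label{thm:slopes}
Let $s\in(0,\infty)^3$, and let $\Gamma_s$ be given by \eqref{eq:constants}. The Hausdorff distance between $\{\nabla X(y)/\log n:y\in V(\T_n)\}$ and $\{p\in\R^2:\Gamma_s^{-1}p\cdot p\le4\}$ tends to zero in probability. In particular, for every $\la\in\R^2$,
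\[
\frac{\max_y\la\cdot\nabla X(y)}{\log n}\longrightarrow2\sqrt{\Gamma_s\la\cdot\la}\qquad\text{in probability.}
\]
\end{thm}

By Theorem~\ref{thm:edge}, the same holds for the gradients of $X$ on the unit triangles. These are the displacements of the honeycomb vertices from their mean positions.

\begin{proof}
Fix a large integer $m$; the constants $C$ below do not depend on it. Put $\ell_j=n^{j/m}$ and $Z_j=\nabla(X_{\ell_j}-X_{\ell_{j+1}})$, so that $\nabla X_{\ell_1}=Z_1+\dots+Z_{m-1}$.

\emph{Step 1: small scales.} By \eqref{eq:piece} and Plancherel's identity, each component of $\nabla(X_{\sqrt m}-X_{\ell_1})(y)$ equals $\ip\psi{DX}$ with $\|\psi\|_\infty\le C/\sqrt m$ and $\|\psi\|_2^2\le Cm^{-1}\log n$. Apply \eqref{eq:bernstein} to $\pm c\sqrt m\,\psi$ and take a union bound over $y$. By Theorem~\ref{thm:edge}, $\|\nabla(X-X_{\sqrt m})\|_\infty=o(\log n)$ in probability. So with probability tending to one,
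\begin{equation}\label{eq:small}
\|\nabla X-\nabla X_{\ell_1}\|_\infty\le Cm^{-1/2}\log n .
\end{equation}

\emph{Step 2: exponential moments.} Fix vectors $\la_i,\la_i'\in\R^2$ and $0\le j<m$. We claim that, uniformly over $|y-y'|\ge\ell_j$,
\begin{equation}\label{eq:two}
\log\E\exp\Big(\sum_{i=1}^{m-1}\la_i\cdot Z_i(y)+\sum_{i=1}^{j-1}\la_i'\cdot Z_i(y')\Big)
=\frac{\log n}{2m}\Big(\sum_{i=1}^{m-1}\Gamma_s\la_i\cdot\la_i+\sum_{i=1}^{j-1}\Gamma_s\la_i'\cdot\la_i'+o(1)\Big).
\end{equation}
Write the statistic in the form \eqref{eq:fourier}. In the quadratic form there, the diagonal term of $\la\cdot Z_i$ is $m^{-1}\log n\,(\Gamma_s\la\cdot\la+o(1))$, by integration in polar coordinates. Cross terms between different indices are $O(1)$, since the multipliers overlap in at most one dyadic shell. The cross term of $Z_i(y)$ and $Z_i(y')$ for $i<j$ is also $O(1)$, because by \eqref{eq:kernel} a dyadic scale $\ell\le2\ell_j$ contributes $O((1+|y-y'|/\ell)^{-4})$. Unless all the vectors vanish, we have $\|\xi\|_2^2\asymp\log n$, $\|\xi\|_\infty=O(1/\ell_1)$ and $\|\nabla\xi\|_2=O(\|\xi\|_2/\ell_1)$. So \eqref{eq:slow} holds with $N_0=3m$, and Theorem~\ref{thm:laplace} proves the claim.

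For $\la\ne0$ and $\eta>0$, \eqref{eq:two} and Markov's inequality give
\[
\p\big[\la\cdot\nabla X_{\ell_1}(y)>(2+\eta)\sqrt{\Gamma_s\la\cdot\la}\,\log n\big]=o(n^{-2}).
\]
Use this for finitely many directions $\la$, together with \eqref{eq:small} for large $m$. It shows that the rescaled slopes lie in any given neighbourhood of the ellipse, with probability tending to one.

\emph{Step 3: a second moment bound.} Fix $p$ with $I:=\frac12\Gamma_s^{-1}p\cdot p<2$. Let $\mathcal A_y$ be the event that
\[
|Z_i(y)-m^{-1}p\log n|<m^{-2}\log n\qquad\text{for all }1\le i<m .
\]
By \eqref{eq:two} and the G\"artner--Ellis theorem, $\p[\mathcal A_y]\ge n^{-(m-1)I/m-o(1)}$. If $\ell_j\le|y-y'|<\ell_{j+1}$, then \eqref{eq:two} with all vectors equal to $\Gamma_s^{-1}p$ gives
\[
\p[\mathcal A_y\cap\mathcal A_{y'}]\le n^{-(m+j-2)I/m+C/m}.
\]
The bound for $j=0$ also covers $y=y'$. There are at most $Cn^{2+2(j+1)/m}$ such pairs. So the second moment of $\sum_y1_{\mathcal A_y}$, divided by the square of its mean, is at most $\sum_{j<m}n^{C/m-(2-I)(m-j)/m}$. Hence $\p[\bigcup_y\mathcal A_y]\ge n^{-C/m}$. For $\Phi=\min_y|\nabla X_{\ell_1}(y)-p\log n|$, this gives
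\begin{equation}\label{eq:seed}
\p[\Phi\le m^{-1}\log n]\ge n^{-C/m}.
\end{equation}

\emph{Step 4: concentration.} Summing \eqref{eq:piece} over dyadic scales shows that $\Phi$ satisfies the hypothesis of Corollary~\ref{cor:conc} with $\psi^y(y')=C/(\ell_1+|y'-y|)$ and $\bar\psi=C/\ell_1$. By Lemma~\ref{lem:tame}, all averages of $W$ over boxes of radius $\ell_1$ are at most $C$, outside an event of probability at most $Cn^2e^{-\ell_1^c}$. Since always $W\le n^C$, it follows that $\E\max_y\sum_eW_e(\psi_e^y)^2\le C\log n$. So for each fixed real $\la$,
\[
\log\E e^{\la(\Phi-\E\Phi)}\le C\la^2\log n+o(1).
\]
With $\la=-m^{-1/2}$ and \eqref{eq:seed}, this gives $\E\Phi\le Cm^{-1/2}\log n$. With $\la=m^{-1/2}$, it then gives $\Phi\le Cm^{-1/2}\log n$ with probability tending to one. By \eqref{eq:small}, some rescaled slope lies within $Cm^{-1/2}$ of $p$. Apply this to a finite net of interior points of the ellipse, and let $m\to\infty$.
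\end{proof}

\end{document}
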